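\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{The Lerch Zeta Function: Functional Equations by Rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the four-term functional equations of the
Lerch zeta function, in the form established by Lagarias and Li for all real
parameters $(a,c)$. A sum over $N$-th roots of unity writes the function in terms
of $N$ rescaled copies of itself. Replacing each copy by its singular term at
$a=0$ gives a partial sum of the dual Dirichlet series, with error
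$O(N^{\Re(s)})$. The proof uses no Poisson summation, Fourier series, theta
functions or residues, and it covers integer and non-integer parameters together.
The same calculation determines the boundary discontinuities of the function and
its membership in $L^p$. The functional equations for zeta integrals follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For real $a$, positive $c$ and $\Re(s)>1$, the {\em Lerch zeta function} is the sum
\[
\zeta(s,a,c):=\sum_{n=0}^\infty e(na)(n+c)^{-s},\qquad e(x):=e^{2\pi i x}.
\]
It reduces to the Hurwitz zeta function at $a=0$, and to the Riemann zeta function
at $(a,c)=(0,1)$. In 1887 Lerch \cite{Le87} found a three-term transformation
formula linking its values at $s$ and $1-s$. Weil \cite[p.~57]{We76} recast this
formula as two symmetric four-term equations. Lagarias and Li \cite{LL1} showed
that these equations hold for all real $a$ and $c$, once $\zeta$ is replaced by the
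{\em extended Lerch zeta function}
\begin{equation}\label{series}
\zeta_*(s,a,c):=\sum_{n+c>0}e(na)(n+c)^{-s},\qquad \Re(s)>1 .
\end{equation}
Our object is a simpler proof of their theorem.

\subsection{Overview of the proof}

Put
\begin{equation}\label{gdef}
g_s(a,c):=\Gamma(1-s)\,e(-ac)\,(-2\pi i a)^{s-1}\quad(a\neq0),
\qquad g_s(0,c):=0 .
\end{equation}
The usual continuation of \eqref{series} by a Mellin integral shows that, for
$\Re(s)<0$, the difference $\zeta_*-g_s$ is bounded on the strip
$|a|\le\frac12$. A finite geometric series gives
\[
\zeta_*(s,a,c)=N^{s-1}\sum_{j \bmod N}\zeta_*\Bigl(s,\frac{a+j}{N},Nc\Bigr).
\]
Choose the representatives $j$ so that all the arguments lie in the strip, and
replace $\zeta_*$ by $g_s$ on the right. The $j$-th term becomes exactly
$g_s(a+j,c)$, and the $N$ errors add up to $O(N^{\Re(s)})$. Hence
$\zeta_*(s,a,c)=\sum_{j\in\ZZ}g_s(a+j,c)$, which is Lerch's formula.

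\subsection{Background and earlier proofs}

The standard proofs have two tasks: to continue the function in $s$, and to
produce the dual series. For the second task they call on an expansion theorem.
Lerch \cite{Le87} and the first proof of Berndt \cite{Be72} sum the residues of a
contour integral; Hansen and Tong \cite{HT26} have a recent treatment with
parabolic contours. Mikol\'as \cite{Mi71} and Berndt's second proof use Fourier
series. Oberhettinger \cite{Ob56} uses Poisson summation, as do Knopp and Robins
\cite{KR01} in the Hurwitz case. Apostol \cite{Ap51}, Weil \cite{We76} and
Lagarias and Li \cite{LL1} use it through transformation laws of theta type.
Nakamura \cite[\S3]{Na15} expands the kernel of the Mellin integral in partial
fractions.

The simplification here is that the second task needs no further analysis. We
estimate no contours, compute no Fourier coefficients, and meet no conditionally
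convergent series or integrals. Only one pole of the kernel is examined. Since
the argument uses a bound and not continuity, it is unaffected by the jumps of
$\zeta_*$ at integer parameters.

The ingredients are known. The term \eqref{gdef} leads the classical expansion of
the Lerch function about $a=0$, see \cite[\S1.11]{Er53}. That expansion is often
deduced from Lerch's formula, so we prove what we need of it directly, by the
standard splitting of a Mellin integral. The sum over $j \bmod N$ is the Hecke
eigenfunction relation studied in \cite{LL4}, where the operators are credited to
Z.-W.~Sun and the relation to Porubsk\'y. Its one-variable versions are the Kubert
identities.

Two earlier ideas are closest to ours. Milnor \cite{Mi83} showed that the
continuous solutions of the Kubert identities on $(0,1)$ form a two-dimensional
space, which accounts for the linear relation between the Hurwitz and periodic
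zeta functions. A two-variable analogue is proved in \cite{LL4}, with the
functional equations taken as known. We need no such classification. The other
idea is to pass to the limit in a multiplication formula, an old device for
trigonometric functions related to the Herglotz trick \cite{AZ}. At $s=-1$, $c=0$
our argument becomes the elementary proof of
$\pi^2/\sin^2\pi a=\sum_j(a+j)^{-2}$, as in Hofbauer \cite{Ho02}. We have not found
this device applied to the functional equation for general $s$.

\section{Main results}

For $k=0,1$ and $\pm=(-1)^k$ let
$\Gamma_k(s):=\pi^{-\frac{s+k}{2}}\Gamma(\frac{s+k}{2})$, and set
\begin{align*}
L_*^{\pm}(s,a,c)&:=\zeta_*(s,a,c)\pm e(-a)\,\zeta_*(s,1-a,1-c),\\
\hat L_*^{\pm}(s,a,c)&:=\Gamma_k(s)\,L_*^{\pm}(s,a,c).
\end{align*}
The main theorem is the following result \cite[Theorem 2.2]{LL1}. Its case
$0<a,c<1$ is Weil's theorem \cite[Theorem 2.1]{LL1}. In \cite{LL1} the function
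$\zeta_*$ is built from theta integrals and then identified with the series
\eqref{series}; we start from the series.

\begin{theorem}\label{main}
{\rm (Functional Equations for All Real Parameters)} Let $a,c\in\RR$.

(1) The function $\zeta_*(s,a,c)-\delta_\ZZ(a)/(s-1)$ extends to an entire
function of $s$, and
\begin{equation}\label{per}
\zeta_*(s,a+1,c)=\zeta_*(s,a,c),\qquad
\zeta_*(s,a,c+1)=e(-a)\,\zeta_*(s,a,c).
\end{equation}

(2) For $k=0,1$ there holds
\begin{equation}\label{FE}
\hat L_*^{\pm}(s,a,c)=i^k e(-ac)\,\hat L_*^{\pm}(1-s,1-c,a).
\end{equation}

(3) The following two functions are entire in $s$:
\[
\hat L_*^{+}(s,a,c)-\frac{2\delta_\ZZ(a)}{s-1}+\frac{2e(-ac)\delta_\ZZ(c)}{s},
\qquad \hat L_*^{-}(s,a,c).
\]
\end{theorem}

In \S3 we prove the one lemma required, and in \S4 we deduce Theorem \ref{main}.
The remaining sections recover three further theorems of \cite{LL1}; the proof of
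the main theorem does not depend on them.

In \S5 we read off the behavior of $\zeta(s,a,c)$ on the unit square
$\Box=[0,1]^2$ from the formulas of \S3.

\begin{theorem}\label{bdry}
{\rm (Limits at the Boundary)}
Fix $s\in\CC$ and let $(a,c)\in\Box^\circ$ tend to $(a',c')\in\partial\Box$. Then
$\zeta(s,a,c)\to\zeta_*(s,a',c')$ provided that both of the following hold:
\begin{itemize}
\item[(i)] if $a'\in\{0,1\}$, then $\Re(s)>1$;
\item[(ii)] if $c'=0$, then $\Re(s)<0$.
\end{itemize}
If $s=0$, $c'=0$ and $0<a'<1$, the limit is $\zeta_*(0,a',0)+1$. In all other
cases there is no finite limit.
\end{theorem}

This is \cite[Theorem 2.3]{LL1} with one correction. The statement there excludes
a continuous extension to the edge $c=0$ when $s=0$. But
$\zeta(0,a,c)=1/(1-e(a))$ does extend to that edge, though not by the values of
$\zeta_*$.

Let $\sE_s$ be the span of the four functions $L_*^\pm(s,a,c)$ and
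$e(-ac)L_*^\pm(1-s,1-c,a)$ on $\Box^\circ$. The next result is
\cite[Theorem 2.4]{LL1}.

\begin{theorem}\label{Lp}
{\rm (Integrability)}
Let $s\in\CC$ and $1\le p\le\infty$. The space $\sE_s$ has dimension two. It is
contained in $L^p(\Box)$ if $1-\frac1p<\Re(s)<\frac1p$. Otherwise, and in
particular whenever $p\ge2$, it meets $L^p(\Box)$ only in $0$.
\end{theorem}

In \S6 we treat the zeta integrals of a Schwartz function $f$, given for
$\Re(s)>1$ by
\begin{equation}\label{Fdef}
F_k(f;s,a,c):=e^{\pi iac}\int_{\RR}\Bigl(\sum_{n+c\ne0}e(na)f((n+c)x)\Bigr)
(\sgn x)^k|x|^{s-1}\,dx .
\end{equation}
On $\Box^\circ$ this is the definition in \cite{LL1}. For other parameters that
paper defines the same function by the form \eqref{Fdef} takes after Poisson
summation on the range $|x|<1$. We work with \eqref{Fdef} throughout, and obtain
\cite[Theorem 4.3]{LL1} as follows.

\begin{theorem}\label{zint}
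{\rm (Zeta Integrals)}
For $f\in\sS(\RR)$ and $a,c\in\RR$, the functions $F_1(f;s,a,c)$ and
\[
F_0(f;s,a,c)-\frac{2e^{\pi iac}\sF f(0)\,\delta_\ZZ(a)}{s-1}
+\frac{2e^{-\pi iac}f(0)\,\delta_\ZZ(c)}{s}
\]
extend to entire functions of $s$. The shifts $a\mapsto a+1$ and $c\mapsto c+1$
multiply $F_k$ by $e^{\pi ic}$ and $e^{-\pi ia}$ respectively, and
\begin{equation}\label{FFE}
F_k(f;s,a,c)=(-1)^ke^{-\pi ia}F_k(\sF f;1-s,1-c,a).
\end{equation}
\end{theorem}

\paragraph{\bf Notation.}
We write $\sigma=\Re(s)$ and $\sF f(y)=\int_\RR f(x)e(-xy)\,dx$, and $\delta_\ZZ$
is the indicator function of $\ZZ$. Powers take their principal values. Besides
Euler's integral for $\Gamma(s)$, and the fact that $1/\Gamma(s)$ is entire with
zeros exactly at $0,-1,-2,\dots$, we use two classical formulas
\cite[Chap.~I]{Er53}. The first is the beta integral
\begin{equation}\label{beta}
\int_0^\infty\frac{t^{s-1}}{t+z}\,dt=\Gamma(s)\Gamma(1-s)\,z^{s-1}
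\qquad(0<\sigma<1,\ z\in\CC\smallsetminus(-\infty,0]).
\end{equation}
The second is the quotient of the duplication and reflection formulas,
\begin{equation}\label{gam}
\frac{\Gamma_k(s)}{\Gamma_k(1-s)}=2(2\pi)^{-s}\,\Gamma(s)\cos\frac{\pi(s-k)}{2}
\qquad(k=0,1).
\end{equation}

\section{Analytic continuation}

\begin{lemma}\label{cont}
(1) For $a,c\in\RR$ the function $\zeta_*(s,a,c)-\delta_\ZZ(a)/(s-1)$ extends to
an entire function of $s$.

(2) For fixed $s$ with $\sigma<0$, the difference $\zeta_*(s,a,c)-g_s(a,c)$ is
bounded on the strip $|a|\le\frac12$, $c\in\RR$.
\end{lemma}

\begin{proof}
The relations \eqref{per} are clear from the series, and $g_s$ satisfies the
second of them. So we may assume that $|a|\le\frac12$ and $0<c\le1$. Then
\[
\zeta_*(s,a,c)=c^{-s}+T(s,a,c),\qquad T(s,a,c):=\sum_{n\ge1}e(na)(n+c)^{-s}.
\]
We study $T$ on the closed rectangle $Q=[-\frac12,\frac12]\times[0,1]$. Put
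$z=-2\pi ia$. For $\sigma>1$, Euler's integral and the geometric series give
\[
\Gamma(s)\,e(ac)\,T(s,a,c)=\int_0^\infty t^{s-1}K(t+z)\,dt,
\qquad K(w):=\frac{e^{-cw}}{e^w-1}.
\]
The function $K(w)-1/w$ is holomorphic in $(w,c)$ for $|w|<2\pi$, and
$|z|+2\le\pi+2<2\pi$. Thus
\[
K(t+z)=\frac1{t+z}+\sum_{j\ge0}b_j(a,c)\,t^j\qquad(0<t\le1),
\]
where the $b_j$ are continuous on $Q$ and, by Cauchy's inequalities, uniformly
$O(2^{-j})$. Cutting the integral at $t=1$ we get
\begin{equation}\label{split}
e(ac)\,T(s,a,c)=J(s,a)+E(s,a,c),
\end{equation}
in which
\[
J:=\frac1{\Gamma(s)}\int_0^1\frac{t^{s-1}}{t+z}\,dt,\qquad
E:=\frac1{\Gamma(s)}\Bigl(\sum_{j\ge0}\frac{b_j(a,c)}{s+j}
+\int_1^\infty t^{s-1}K(t+z)\,dt\Bigr).
\]
The zeros of $1/\Gamma(s)$ cancel the poles at $s=-j$, and
$|K(t+z)|\le1/(e^t-1)$. Hence $E$ is entire in $s$, and for each $s$ it is
continuous on $Q$.

If $a=0$ then $J=1/((s-1)\Gamma(s))$. If $a\ne0$ then $J$ is holomorphic for
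$\sigma>0$, and \eqref{beta} continues it to $\sigma<1$ by
\begin{equation}\label{J}
J(s,a)=e(ac)\,g_s(a,c)-\frac1{\Gamma(s)}\int_1^\infty\frac{t^{s-1}}{t+z}\,dt .
\end{equation}
This proves (1). Formula \eqref{J} also holds for $a=0$, when its integral equals
$1/(1-s)$. Since $|t+z|\ge t$, that integral is always at most $1/(1-\sigma)$ in
modulus. As $E$ is bounded on $Q$, and $|c^{-s}|\le1$ for $\sigma<0$, we
obtain (2).
\end{proof}

\section{Functional equations}

We first obtain the three-term formula for all real parameters, which is
\cite[Theorem 5.4]{LL1}.

\begin{theorem}\label{lerch}
{\rm (Transformation Formula)} For $a,c\in\RR$, as meromorphic functions of $s$,
\begin{equation}\label{three}
\zeta_*(1-s,a,c)=\frac{\Gamma(s)}{(2\pi)^s}\,e(-ac)
\Bigl(e^{\frac{\pi is}2}\zeta_*(s,-c,a)+e^{-\frac{\pi is}2}\zeta_*(s,c,-a)\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
For an integer $N\ge1$ let $X_N$ consist of the $N$ points of $a+\ZZ$ in
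$(-\frac N2,\frac N2]$. The sum $\sum_{x\in X_N}e(nx/N)$ equals $Ne(ma)$ if $n=Nm$
with $m\in\ZZ$, and vanishes if $N\nmid n$. Therefore
\[
\zeta_*(s,a,c)=N^{s-1}\sum_{x\in X_N}\zeta_*\Bigl(s,\frac xN,Nc\Bigr),
\]
for $\sigma>1$ by \eqref{series}, and then for all $s\ne1$ by continuation.

Fix $s$ with $\sigma<0$. Lemma \ref{cont}(2) applies to each of the $N$ terms, and
\eqref{gdef} gives $N^{s-1}g_s(x/N,Nc)=g_s(x,c)$. Hence
\[
\zeta_*(s,a,c)=\sum_{x\in X_N}g_s(x,c)+O(N^{\sigma}),
\]
with a constant depending only on $s$. Letting $N\to\infty$ we arrive at the
absolutely convergent expansion
\[
\zeta_*(s,a,c)=\Gamma(1-s)\sum_{n+a\ne0}e(-(n+a)c)\,\bigl(-2\pi i(n+a)\bigr)^{s-1}.
\]
Now replace $s$ by $1-s$, and note that
$(-2\pi ix)^{-s}=(2\pi|x|)^{-s}e^{\frac{\pi is}{2}\sgn x}$. The terms with
$n+a>0$ and those with $n+a<0$ give the two terms of \eqref{three}. This proves
\eqref{three} for $\sigma>1$, hence everywhere.
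\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Part (1) is Lemma \ref{cont}(1), since \eqref{per} persists under continuation.
By \eqref{per},
\[
L_*^\pm(s,a,c)=\zeta_*(s,a,c)\pm\zeta_*(s,-a,-c).
\]
Replacing $(a,c)$ by $(-a,-c)$ interchanges the two zeta functions on the right
of \eqref{three}. Adding and subtracting the two formulas yields
\[
L_*^\pm(1-s,a,c)=\frac{\Gamma(s)}{(2\pi)^s}\cdot2i^k\cos\frac{\pi(s-k)}2\cdot
e(-ac)\,L_*^\pm(s,1-c,a).
\]
By \eqref{gam} this is \eqref{FE} with $1-s$ in place of $s$, which proves (2).

In the half-plane $\sigma>0$ the factor $\Gamma_k$ is holomorphic, and
$\Gamma_0(1)=1$. So by (1) the only possible pole of $\hat L_*^\pm$ there is a
simple one at $s=1$, with residue $(1\pm1)\delta_\ZZ(a)$. By \eqref{FE}, the only
possible pole in $\sigma<1$ is then a simple one at $s=0$, with residue
$-(1\pm1)e(-ac)\delta_\ZZ(c)$. This proves (3).
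\end{proof}

\section{Boundary behavior}

We keep the notation of \S3. Note that $T$ has period $1$ in $a$, and that
$T(s,a,0)=\zeta_*(s,a,0)$.

\begin{proof}[\bf Proof of Theorem \ref{bdry}]
The function $J(s,a)$ is continuous in $a\ne0$, by its definition if $\sigma>0$
and by \eqref{J} if $\sigma<1$. So \eqref{split} shows that $T$ is continuous on
$(\RR\smallsetminus\ZZ)\times[0,1]$ for every $s$. If $\sigma>1$ it is continuous
on $\RR\times[0,1]$, by uniform convergence. Thus if $0<a'<1$ or $\sigma>1$,
everything is decided by the term $c^{-s}$. This term is continuous for $c>0$. As
$c\to0^+$ it tends to $0$ if $\sigma<0$, equals $1$ if $s=0$, and has no finite
limit otherwise.

It remains to exclude a finite limit when $\sigma\le1$ and $a'\in\{0,1\}$. By
periodicity we may let $a\to0$ from one side. We claim that $J(s,a)$ then has no
finite limit. For $s=1$ this is clear from $J(1,a)=\log(1+1/z)$. For $s\neq1$,
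insert $\frac1{t+z}=\frac1t-\frac{z}{t(t+z)}$ in \eqref{J} to get
\[
J(s,a)=\Gamma(1-s)z^{s-1}+\frac1{\Gamma(s)}
\Bigl(\frac1{s-1}+z\int_1^\infty\frac{t^{s-2}}{t+z}\,dt\Bigr),
\]
which holds for $\sigma<2$, $s\ne1$, by continuation. The expression in
parentheses converges as $a\to0$. The power $z^{s-1}$ is unbounded if $\sigma<1$,
and runs round a circle infinitely often if $\sigma=1$. This proves the claim.

Now $J(s,a)=e(ac)(\zeta(s,a,c)-c^{-s})-E(s,a,c)$ for every $c\in(0,1)$. Suppose
that $\zeta$ had a finite limit at $(a',c')$, and let $\epsilon>0$. Fixing $c$
close enough to $c'$, we would find that the oscillation of $J(s,a)$ as $a\to0$
from the given side is at most $\epsilon$. Since $J$ does not depend on $c$, it
would converge, contrary to the claim.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Lp}]
As in \cite{LL4}, let $RF(a,c):=e(-ac)F(1-c,a)$. This operator preserves all
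$L^p$-norms, $R^2F(a,c)=e(-a)F(1-a,1-c)$, and $R^4$ is the identity. Let
$Z_s=\zeta(s,\cdot,\cdot)$, and let $V_s$ be the span of $Z_s$ and $R^2Z_s$. Then
$\sE_s=V_s+RV_{1-s}$, so $R\sE_s=\sE_{1-s}$, and we may assume that
$\sigma\ge\frac12$. The condition in the theorem becomes $\sigma<\frac1p$.

Formula \eqref{three} writes $Z_{1-s}$ as a combination of $RZ_s$ and $R^3Z_s$, so
$\sE_s=V_s$. For $\frac14\le a\le\frac34$, the continuity of $T$ gives
\[
(AZ_s+BR^2Z_s)(a,c)=A\,c^{-s}+B\,e(-a)(1-c)^{-s}+O(1).
\]
If $(A,B)\ne(0,0)$, this function is therefore nonzero, and it can lie in $L^p$
only if $\sigma<\frac1p$. Conversely, let $\frac12\le\sigma<\frac1p$. Then
\eqref{split} and \eqref{J} give
\[
Z_s(a,c)=O\bigl(c^{-\sigma}+\min(a,1-a)^{\sigma-1}\bigr).
\]
Since $1-\sigma\le\sigma<\frac1p$, both $Z_s$ and $R^2Z_s$ lie in $L^p$.
\end{proof}

\section{Zeta integrals}

General test functions are handled by Tate's local functional equation
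\cite{Ta67}, and we include his argument. For $\sigma>0$ put
\[
\sM_kf(s):=\int_\RR f(x)(\sgn x)^k|x|^{s-1}\,dx,\qquad
P_k(f;s):=\frac{\sM_kf(s)}{\Gamma_k(s)} .
\]

\begin{proof}[\bf Proof of Theorem \ref{zint}]
For $\sigma>1$ we may integrate \eqref{Fdef} term by term, which gives
\begin{equation}\label{factor}
F_k(f;s,a,c)=e^{\pi iac}\,P_k(f;s)\,\hat L_*^\pm(s,a,c).
\end{equation}
Let $f,h\in\sS(\RR)$ and $0<\sigma<1$. Write the product below as a double
integral in $(x,y)$ and substitute $y=ux$. This gives
\[
\sM_kf(s)\,\sM_k\sF h(1-s)=\int_\RR(\sgn u)^k|u|^{-s}
\Bigl(\iint f(x)h(v)e(-uxv)\,dx\,dv\Bigr)du,
\]
which is symmetric in $f$ and $h$. Take $h(x)=x^ke^{-\pi x^2}$, for which
$\sM_kh=\Gamma_k$ and $\sF h=(-i)^kh$. We obtain
\begin{equation}\label{tate}
P_k(f;s)=i^kP_k(\sF f;1-s).
\end{equation}
The two sides are holomorphic for $\sigma>0$ and $\sigma<1$ respectively, so
$P_k(f;s)$ is entire. Moreover $P_0(f;1)=\sF f(0)$ and
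$P_0(f;0)=\sF\sF f(0)=f(0)$. The assertions on poles and shifts now follow from
\eqref{factor} and parts (3) and (1) of Theorem \ref{main}. Substituting
\eqref{tate} and \eqref{FE} in \eqref{factor} gives \eqref{FFE}.
\end{proof}

\end{document}
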